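\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{On snarks whose only small cyclic edge-cuts surround hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Jaeger and Swart conjectured that every snark has a cyclic edge-cut of
size at most six. This would mean that every snark has either a cycle
of length at most six, or a non-trivial cyclic edge-cut of size at
most six. Kochol showed in 1996 that the first alternative can fail.
We show that the second can fail as well, for every sufficiently large
even order. Our snarks have exactly 90 cyclic edge-cuts of size at
most six, and each of them surrounds a hexagon. The conjecture itself
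remains open.

We also prove that 3-edge-colorability is NP-complete for cubic graphs
in which every cyclic edge-cut of size at most six surrounds a
hexagon. According to the conjecture, the same problem becomes trivial
when hexagons are forbidden.
\end{abstract}

\noindent \textit{Keywords: Jaeger-Swart conjecture, cyclic
  edge-connectivity, superposition, cubic graphs, snarks.}

\section{Introduction}\label{sec:intro}

All graphs considered here are finite, and parallel edges are allowed.
An edge-cut is \emph{cyclic} if both of its sides contain a cycle, and
a cyclic edge-cut is \emph{trivial} if one of its sides induces a
cycle. A cubic graph is \emph{cyclically $k$-edge-connected} if it has
no cyclic edge-cut with fewer than $k$ edges. By a \emph{snark} we
mean a cyclically 4-edge-connected cubic graph of girth at least five
with no 3-edge-coloring. A \emph{hexagon} is a cycle of length six.

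In 1980, Jaeger and Swart~\cite{JS} conjectured that no snark is
cyclically 7-edge-connected. In other words, every snark should have
\begin{enumerate}[(A)]
\item a cycle of length at most six, or
\item a non-trivial cyclic edge-cut of size at most six.
\end{enumerate}
They also conjectured that (A) always holds. Kochol~\cite{Ko1}
disproved this by constructing snarks of arbitrarily large girth (see
also~\cite{KMNS}). His graphs have non-trivial cyclic 5-edge-cuts.

This leaves the question of whether (B) holds for all large snarks.
The cuts in (B) are those along which one tries to split a snark into
smaller ones, as was done by Goldberg~\cite{Gol} for 4-edge-cuts, by
Cameron, Chetwynd, and Watkins~\cite{CCW} for 5-edge-cuts, and by
Nedela and \v Skoviera~\cite{NS} and Karab\'a\v s, M\'a\v cajov\'a,
and Nedela~\cite{KMN} for larger cuts. Many cyclically
6-edge-connected snarks are known: the flower snarks of
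Isaacs~\cite{Isa} on at least 28 vertices, and the graphs constructed
in~\cite{Ko2,MS,LMMS,MRS2}. As far as we know, however, every infinite
family found so far satisfies (B). A cut as in (B) is formed, for
instance, by the six edges leaving two consecutive blocks of a flower
snark, or leaving a piece obtained from a snark by deleting two
non-adjacent vertices.

\medskip

We show that the answer to this question is negative. Let us say that
a cubic graph is \emph{almost cyclically 7-edge-connected} if it has
girth at least six, and each of its cyclic edge-cuts of size at most
six has a side inducing a hexagon. Such a graph is cyclically
6-edge-connected and does not satisfy (B). In
Section~\ref{sec:family}, we construct almost cyclically
7-edge-connected snarks of every sufficiently large even order, each
with exactly 90 hexagons. Because of these hexagons, our graphs are
not counterexamples to the conjecture of Jaeger and Swart. They show
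that it becomes false if a bounded number of hexagons is tolerated. We
also obtain almost cyclically 7-edge-connected snarks of arbitrarily
large oddness.

\medskip

The main ingredient is a superedge, in the sense of Kochol's
superposition method~\cite{Ko1}, which is described in
Section~\ref{sec:super}. Its pieces have known origins. The first is
the hexagon, whose coloring properties are discussed in~\cite{MRS1},
and the other two come from the dot product~\cite{Isa} of Petersen
graphs. We also borrow two ideas from~\cite{Ko1}: working with two
edges at maximum distance in the Petersen graph, and expanding
vertices of large degree into graphs of large girth. What is new is a
way of assembling the pieces in which no union of them, including the
superedge itself, is cut off by six edges, apart from a single
hexagon.

\medskip

If Jaeger and Swart are right, deciding whether a cyclically
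7-edge-connected cubic graph is 3-edge-colorable is trivial. In
Section~\ref{sec:np} we prove that for almost cyclically
7-edge-connected cubic graphs the problem is NP-complete.

\paragraph{Notation}

A \emph{multipole} is a cubic graph in which some edges, called
\emph{dangling}, have only one end-vertex. We \emph{cut} an edge by
replacing it with two dangling edges, and we \emph{join} two dangling
edges by the reverse operation. When a multipole is obtained by
deleting vertices, the edges between deleted and remaining vertices
become dangling.

The \emph{colors} $1,2,3$ are the non-zero elements of
$\mathbb Z_2\times\mathbb Z_2$. When colors are assigned to the edges,
the \emph{value} of a set of edges is the sum of their colors, and a
vertex is \emph{balanced} if the set of edges incident to it has value
$0$. A \emph{coloring} of a cubic graph or multipole is an assignment
in which all vertices are balanced; this is the same as a proper
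3-edge-coloring.

For a set $X$ of vertices, $\partial X$ is the set of edges, dangling
or not, having exactly one end-vertex in $X$. If all vertices of $X$
are balanced, then $\partial X$ has value $0$. We refer to this
standard fact as \emph{parity}.

Now let $X$ consist of vertices of degree three. If $X$ induces a
forest with $k$ components, then $|\partial X|=|X|+2k$. We call $X$ a
\emph{core} if it is non-empty and induces a subgraph of minimum
degree at least two. In this case $|\partial X|$ is the number of
vertices of degree two in that subgraph. Removing from $X$ a vertex
with at most one edge to the rest of $X$ decreases $|\partial X|$.
Hence, if $X$ contains a cycle, it contains a core $Y$ with
\begin{equation}\label{eq:core}
|\partial Y|\le |\partial X|-|X\setminus Y|.
\end{equation}

\section{A superedge with no non-trivial small cuts}\label{sec:super}

We describe the Petersen graph $P$ as a hexagon $h_1h_2\ldots h_6$,
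together with a vertex $c$ and vertices $n_1,n_2,n_3$, where $n_i$ is
adjacent to $c$, $h_i$, and $h_{i+3}$. We need three multipoles. Their
dangling edges are grouped into \emph{short connectors}, of size two,
and \emph{long connectors}, of size three.

\begin{itemize}
\item The multipole $H$ is obtained from $P$ by deleting
  $c,n_1,n_2,n_3$. For $i\in\{1,2,3\}$, its $i$th short connector
  consists of the dangling edges at $h_i$ and $h_{i+3}$.

\item The multipole $T$ is obtained from $P$ by deleting $c$ and
  cutting $h_6h_1$ and $h_3h_4$. It is the union of the three paths
  \[
  h_2n_2h_5,\qquad h_2h_1n_1h_4h_5,\qquad h_2h_3n_3h_6h_5 .
  \]
  Its long connector is at $n_1,n_2,n_3$, its first short connector is
  at $h_1,h_6$, and its second short connector is at $h_3,h_4$.

\item The multipole $I$ is obtained from $T$ by adding a tree with six
  new vertices and edges $c'n_1'$, $c'n_2'$, $c'n_3'$, $n_2'h_2'$,
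  $n_2'h_5'$. The short connectors of $T$ are turned into the edges
  $h_1h_2'$, $h_6n_3'$, $h_3n_1'$, $h_4h_5'$, and each leaf of the
  tree receives a dangling edge. The long connector of $I$ is that of
  $T$, its first short connector is at $h_2',n_1'$, and its second
  short connector is at $h_5',n_3'$.
\end{itemize}

It is often convenient to view $I$ as the disjoint union of
\[
C=h_1n_1h_4h_5'n_2'h_2',\qquad C'=h_6n_3h_3n_1'c'n_3',\qquad
R=h_2n_2h_5,
\]
where $C$ and $C'$ are hexagons and $R$ is a path, together with the
five edges $h_2h_1$, $h_2h_3$, $h_5h_4$, $h_5h_6$, and $n_2'c'$. The
following can be read from these descriptions.

\begin{observation}\label{obs:dist}
In each of $H$, $T$, and $I$, every vertex is incident to at most one
dangling edge, and the two edges of a short connector are incident to
vertices at distance at least three.
\end{observation}

We start with the colorings of the three multipoles.

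\begin{lemma}\label{lem:col}
\leavevmode
\begin{enumerate}[(i)]
\item In every coloring of $H$, some connector has value $0$.
\item In every coloring of $T$, at most one connector has value $0$.
\item In every coloring of $I$ in which the long connector has value
  $0$, both short connectors have value $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, give $cn_i$ the value of the $i$th connector. By parity
$c$ is balanced, so we obtain a coloring of $P$, which is impossible.

If two connectors of $T$ have value $0$, then so does the third. The
two halves of each cut edge then have the same color, and $c$ can be
restored as a balanced vertex. This again colors $P$, which proves
(ii).

For (iii), note that the new tree, with the eight edges leaving it, is
obtained from a second copy $P'$ of $P$ by deleting
$h_1',h_3',h_4',h_6'$. The pairs of edges that led to $h_3'$ and
$h_4'$ are the short connectors of $T$, and those that led to $h_1'$
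and $h_6'$ are the short connectors of $I$. Assume that the long
connector has value $0$. By parity, the short connectors of $T$ have a
common value $\alpha$, and those of $I$ have a common value $\beta$.
We have $\alpha\ne 0$ by (ii). If $\beta\ne0$, then giving color
$\alpha$ to $h_3'h_4'$ and color $\beta$ to $h_6'h_1'$ yields a
coloring of $P'$. Hence $\beta=0$.
\end{proof}

The next two lemmas deal with their connectivity.

\begin{lemma}\label{lem:cores}
Every core $Y$ of $H$, $T$, or $I$ either induces a hexagon or
satisfies $|\partial Y|\ge 7$. These multipoles contain one, two, and
four hexagons, respectively.
\end{lemma}

\begin{proof}
This is clear for $H$. A core of $T$ is the union of at least two of
its three paths. So it is one of two hexagons, or a cycle of length
eight, or the whole of $T$, which has seven dangling edges.

Let $Y$ be a core of $I$. Each of $C\cup R$ and $C'\cup R$ induces a
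copy of $T$, and these two copies contain four hexagons in total. It
remains to show that $|\partial Y|\ge 7$ if $Y$ meets both $C$ and
$C'$; in particular, such a core is not a hexagon. Degrees below are
taken in the subgraph induced by $Y$.

The vertices of $C$ with a neighbor outside $C$ alternate with those
that have none. If $C\subseteq Y$, the three vertices of the latter
kind have degree two. Otherwise, consider a component of $Y\cap C$. It
is a path whose two ends are distinct and have neighbors in
$Y\setminus C$. These ends have degree two, and so does the vertex
following an end on the path. In both cases $C$ contains at least
three vertices of degree two, and the same holds for $C'$.

If $Y$ meets $R$, there is a seventh vertex of degree two: $n_2$ if
$n_2\in Y$, and any vertex of $Y\cap R$ otherwise. If $Y$ avoids $R$,
then since only one edge joins $C$ to $C'$, we have $Y=C\cup C'$ and
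$|\partial Y|=10$.
\end{proof}

\begin{lemma}\label{lem:link}
In $T$ and in $I$, any three of the four edges of the short connectors
can be linked to the long connector by three vertex-disjoint paths.
\end{lemma}

\begin{proof}
In $T$, the paths $n_1h_1$, $n_3h_6$, and $n_2h_2h_3$ link one triple.
The automorphisms of $T$ that exchange its two longer paths or reverse
all three paths preserve the long connector, and they act transitively
on $\{h_1,h_3,h_4,h_6\}$. This gives the other triples. In $I$, extend
these paths using three of the edges $h_1h_2'$, $h_6n_3'$, $h_3n_1'$,
$h_4h_5'$.
\end{proof}

\medskip

\noindent\textbf{The superedge}\hspace{6pt}
Take a copy of $H$, three copies $T_1,T_2,T_3$ of $T$, and two copies
$I_1,I_2$ of $I$. We call these six multipoles the \emph{pieces}. Join
the following short connectors, matching their edges in an arbitrary
but fixed way:
\begin{itemize}
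\item the $i$th connector of $H$ and the first short connector of
  $T_i$, for $i\in\{1,2,3\}$;
\item the second short connector of $T_1$ and the first short
  connector of $I_1$;
\item the second short connectors of $T_2$ and $T_3$, and the first
  and second short connectors of $I_2$, respectively.
\end{itemize}
The result is a multipole $S^\circ$ on 63 vertices. The graph $S$ is
obtained by attaching its dangling edges to three new vertices:
\begin{itemize}
\item a vertex $u$ of degree five receives the long connector of $T_1$
  and the second short connector of $I_1$;
\item a vertex $v$ of degree three receives the long connector of
  $I_2$;
\item a vertex $w$ of degree nine receives the long connectors of
  $I_1,T_2,T_3$.
\end{itemize}
See Figure~\ref{fig:S}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[piece/.style={draw,rectangle,minimum size=8mm},
  hub/.style={draw,circle,minimum size=7mm,inner sep=0pt},
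  lab/.style={fill=white,inner sep=1.5pt,font=\footnotesize}]
\node[hub] (u) at (0,0) {$u$};
\node[piece] (T1) at (2,1.2) {$T_1$};
\node[piece] (I1) at (2,-1.2) {$I_1$};
\node[piece] (H) at (4.5,1.2) {$H$};
\node[hub] (w) at (4.5,-1.2) {$w$};
\node[piece] (T2) at (7.3,1.2) {$T_2$};
\node[piece] (T3) at (7.3,-1.2) {$T_3$};
\node[piece] (I2) at (9.3,0) {$I_2$};
\node[hub] (v) at (11.3,0) {$v$};
\draw (u) -- node[lab]{3} (T1);
\draw (u) -- node[lab]{2} (I1);
\draw (T1) -- node[lab]{2} (I1);
\draw (T1) -- node[lab]{2} (H);
\draw (I1) -- node[lab]{3} (w);
\draw (H) -- node[lab]{2} (T2);
\draw (H) -- node[lab,pos=0.22]{2} (T3);
\draw (w) -- node[lab,pos=0.22]{3} (T2);
\draw (w) -- node[lab]{3} (T3);
\draw (T2) -- node[lab]{2} (I2);
\draw (T3) -- node[lab]{2} (I2);
\draw (I2) -- node[lab]{3} (v);
\end{tikzpicture}
\caption{The superedge $S$. Each label is a number of
  edges.}\label{fig:S}
\end{figure}

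We first check that, as far as colorings are concerned, $S$ behaves
like an edge between $u$ and $v$.

\begin{lemma}\label{lem:proper}
Assign colors to the edges of $S$ so that all vertices other than $u$
and $v$ are balanced. Then $\partial\{u\}$ and $\partial\{v\}$ have
the same value, and this value is non-zero.
\end{lemma}

\begin{proof}
The two values are equal by parity. Suppose that they are $0$. By
Lemma~\ref{lem:col}(iii), both short connectors of $I_2$ have value
$0$. By Lemma~\ref{lem:col}(ii) applied to $T_2$ and $T_3$, the second
and third connectors of $H$ have non-zero values. By
Lemma~\ref{lem:col}(i), the first connector of $H$ has value $0$.

It follows from Lemma~\ref{lem:col}(ii) and parity that the long
connector and the second short connector of $T_1$ have a common value
$\alpha\ne 0$. Thus the first short connector of $I_1$ has value
$\alpha$. Since $\partial\{u\}$ has value $0$, its second short
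connector also has value $\alpha$. Its long connector therefore has
value $0$, contrary to Lemma~\ref{lem:col}(iii).
\end{proof}

We now show that assembling the pieces has created no new small cut.

\begin{lemma}\label{lem:Scores}
Every core $Y$ of $S^\circ$ either induces a hexagon or satisfies
$|\partial Y|\ge 7$. Moreover, $S^\circ$ has girth six and contains
exactly 15 hexagons.
\end{lemma}

\begin{proof}
We prove that a connected core $Y$ meeting at least two pieces
satisfies $|\partial Y|\ge 8$. Both statements then follow from
Lemma~\ref{lem:cores}, since the components of a core are cores, and
the vertex-set of a cycle of length $\ell$ is a core with at most
$\ell$ outgoing edges.

Let $A$ be the graph whose vertices are the pieces met by $Y$, two of
them being adjacent if an edge with both ends in $Y$ joins them. It is
a connected subgraph of the union of the path $I_1T_1H$ and the cycle
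$HT_2I_2T_3$. For a piece $M$ of $A$, let $Y_M=Y\cap V(M)$, and let
$d(M)$ be the number of vertices of $Y_M$ having degree two in the
subgraph induced by $Y$. Thus $|\partial Y|=\sum_M d(M)$.

We claim that $d(M)\ge4$ if $M$ has degree one in $A$, and that
$d(M)\ge 2$ if $M$ has degree two in $A$. Let $k\in\{1,2\}$ be this
degree. At most $2k$ edges join $Y_M$ to $Y\setminus Y_M$, so
$d(M)\ge|\partial Y_M|-2k$. If $Y_M$ contains a cycle, then
$|\partial Y_M|\ge 6$ by \eqref{eq:core} and Lemma~\ref{lem:cores},
and the claim holds. Assume now that $Y_M$ induces a forest. By
Observation~\ref{obs:dist}, this forest has no isolated vertex, and
each of its leaves has exactly one neighbor in $Y\setminus Y_M$. All
leaves are counted in $d(M)$, so $d(M)\ge2$. If $k=1$, the only
possible leaves are the two vertices incident to one short connector.
The forest is then a path between them. This path has at least four
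vertices by Observation~\ref{obs:dist}, and all of them are counted in
$d(M)$. This proves the claim.

If $A$ is a tree, it has two leaves, and so $|\partial Y|\ge 8$.
Otherwise $A$ contains the cycle $HT_2I_2T_3$, and $T_2,I_2,T_3$
contribute at least six to the sum. In addition, either $H$ has degree
two in $A$, or one of $T_1,I_1$ is a leaf of $A$. So again
$|\partial Y|\ge8$.
\end{proof}

\begin{lemma}\label{lem:paths}
The graph $S$ contains seven edge-disjoint paths starting at $w$, four
of which end at $u$ and three at $v$. In particular, every edge-cut of
$S$ separating $u$ from $v$ has at least three edges.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:link} in each copy of $T$ and $I$. Two paths go
from $w$ through $I_1$ directly to $u$. Three paths go from $w$ into
$T_2$; two of them leave towards $I_2$, and one towards the vertex
$h_2$ of $H$. Two paths go from $w$ into $T_3$; one leaves towards
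$I_2$, and one towards the vertex $h_3$ of $H$. The three paths
reaching $I_2$ continue to $v$. The two paths reaching $H$ continue
along $h_2h_1$ and $h_3h_4$, enter $T_1$, and end at $u$.

The last statement holds because an edge-cut separating $u$ from $v$
separates $w$ from one of them.
\end{proof}

\section{An infinite family of almost cyclically 7-edge-connected
  snarks}\label{sec:family}

Let $B$ be a loopless cubic graph and let $F$ be a non-empty set of
edges of $B$, each with a chosen orientation. We write $V(F)$ for the
set of their end-vertices. Give weight 3 to the edges of $F$ and
weight 1 to the other edges. We say that $(B,F)$ is \emph{admissible}
if $B-V(F)$ is a forest, and every edge-cut of $B$ separating two
vertices of $V(F)$ has weight at least seven.

Let $Q(B,F)$ be the graph obtained from $B$ by replacing each edge of
$F$ by a copy of $S$, with $u$ identified with the tail of the edge
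and $v$ with its head. The vertices of $V(F)$ and the copies of $w$
are called \emph{hubs}. Every hub has odd degree at most 15, and all
other vertices have degree three.

\begin{lemma}\label{lem:Q}
If $(B,F)$ is admissible, then every edge-cut of $Q(B,F)$ of size at
most six has a side $X$ that contains no hub and satisfies
$|X|\le|\partial X|$.
\end{lemma}

\begin{proof}
Suppose that the cut separates two vertices of $V(F)$. Its sides
determine an edge-cut of $B$ of weight at least seven. By
Lemma~\ref{lem:paths}, each edge of $F$ in this cut of $B$ accounts
for at least three edges of the original cut, a contradiction. So one
side $X$ avoids $V(F)$. The seven paths of Lemma~\ref{lem:paths} show
that $X$ contains no copy of $w$ either.

If $X$ induces a forest, we are done. Otherwise, $X$ contains a core
$Y$ satisfying~\eqref{eq:core}. Since $B-V(F)$ is a forest, each
component of $Y$ lies in a copy of $S^\circ$. By
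Lemma~\ref{lem:Scores}, $Y$ induces a hexagon. Then
$|\partial Y|=6$, and \eqref{eq:core} gives $X=Y$.
\end{proof}

It remains to turn the hubs into multipoles. We say that a multipole
$M$ is \emph{thick} if
\begin{enumerate}[(a)]
\item every connected subgraph of $M$ with at most 200 vertices is a
  tree incident to at most one dangling edge of $M$, and
\item whenever $V(M)$ is split into two parts joined by at most six
  edges, one of the parts has at most 200 vertices.
\end{enumerate}

We use three known facts on a uniformly random simple cubic graph on
$n$ vertices, as $n$ tends to infinity through even values. For each
fixed $g$, the probability that its girth is at least $g$ has a
positive limit~\cite{Bol1}. With probability tending to 1, every set
$Y$ of at most $n/2$ vertices satisfies
$|\partial Y|\ge|Y|/6$~\cite{Bol2}. With probability tending to 1, the
graph is hamiltonian~\cite{RW}, and hence colorable.

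\begin{lemma}\label{lem:thick}
Let $d\le15$ be odd, and let $\sigma$ be a sequence of $d$ colors with
sum $0$. For every sufficiently large odd $m$, there is a thick
multipole with $m$ vertices and $d$ dangling edges, having a coloring
in which the dangling edges are colored according to $\sigma$.
\end{lemma}

\begin{proof}
Each color appears an odd number of times in $\sigma$. So $\sigma$
consists of the colors $1,2,3$ and of $(d-3)/2$ pairs of equal colors.
By the facts above, there is a colored cubic graph $L$ on $m+1$
vertices, of girth at least 300, in which $|\partial Y|\ge |Y|/6$
whenever $|Y|\le (m+1)/2$. As $m$ is large, we can choose a vertex
and, for each of the pairs, an edge of the corresponding color, so
that the chosen objects are pairwise at distance at least 300. Delete
the vertex and cut the edges.

The resulting multipole has the required coloring, and (a) follows
from the conditions on girth and distances. If $Y$ is the smaller part
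of a partition as in (b), then at most $6+d\le21$ edges of $L$ leave
$Y$. Hence $|Y|\le126$.
\end{proof}

An \emph{inflation} of $(B,F)$ is a cubic graph obtained from $Q(B,F)$
by replacing each hub by a thick multipole, whose dangling edges take
the place of the edges incident to the hub.

\begin{lemma}\label{lem:infl}
Let $G$ be an inflation of an admissible pair $(B,F)$. Then $G$ is
almost cyclically 7-edge-connected and has exactly $15|F|$ hexagons.
If $G$ is colorable, then so is $B$.
\end{lemma}

\begin{proof}
By (a), no cycle of length at most six meets a thick multipole. By
Lemma~\ref{lem:Scores}, $G$ has girth six and exactly $15|F|$
hexagons.

Let $X\subseteq V(G)$ satisfy $|\partial X|\le6$, and let $M$ be one
of the thick multipoles. By (b), one of $V(M)\cap X$ and
$V(M)\setminus X$ has at most 200 vertices; call it $Y_M$. By (a),
each component of $Y_M$ is a tree. If it has $k$ vertices, at least
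$k+1$ of the edges leaving it go to $V(M)\setminus Y_M$, and at most
one is a dangling edge of $M$. Moving $Y_M$ to the other side of the
cut therefore decreases the size of the cut by at least $|Y_M|$.

Doing this for each $M$ in turn, we obtain a set $X'$ that splits no
thick multipole and satisfies
\[
|\partial X'|+|X\triangle X'|\le |\partial X|\le 6 .
\]
The set $X'$ defines an edge-cut of $Q(B,F)$ of the same size. By
Lemma~\ref{lem:Q}, after complementing both $X$ and $X'$ if necessary,
$X'$ avoids the thick multipoles and $|X'|\le|\partial X'|$. Hence
$|X|\le |X'|+|X\triangle X'|\le 6$. As $G$ has girth six, $X$ induces
a forest or a hexagon. This proves the first statement.

Finally, take a coloring of $G$ and contract each thick multipole to a
vertex. By parity, all vertices of $Q(B,F)$ are balanced. Give each
edge of $F$ the non-zero value provided by Lemma~\ref{lem:proper}, and
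keep the colors of the other edges of $B$. This is a coloring of $B$.
\end{proof}

Our main result follows by taking the Petersen graph for $B$.

\begin{theorem}\label{th:main}
For every sufficiently large even $n$, there is a snark on $n$
vertices with exactly 90 cyclic edge-cuts of size at most six, each of
which consists of the edges leaving a hexagon.
\end{theorem}

\begin{proof}
Let $F$ be the edge-set of the hexagon $h_1\ldots h_6$ of $P$,
oriented cyclically. The graph $P-V(F)$ is a star. An edge-cut of $P$
separating two vertices of $V(F)$ contains a positive even number of
edges of $F$. If it contains at least four, its weight is at least 12.
If it contains exactly two, it separates $h_i$ from $h_{i+3}$ for some
$i$. It then also contains one of $n_ih_i$ and $n_ih_{i+3}$, and its
weight is at least seven. So $(P,F)$ is admissible.

The graph $Q(P,F)$ has 12 hubs, all of degree nine, and 382 other
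vertices. By Lemma~\ref{lem:thick}, $(P,F)$ has inflations of every
sufficiently large even order. By Lemma~\ref{lem:infl}, they are not
colorable, they are almost cyclically 7-edge-connected, and they have
exactly 90 hexagons.
\end{proof}

Recall that the \emph{oddness} of a bridgeless cubic graph is the
least number of odd cycles in a 2-factor. Note also that $(B,E(B))$ is
admissible for every 3-edge-connected cubic graph $B$.

\begin{corollary}
There are almost cyclically 7-edge-connected snarks of arbitrarily
large oddness.
\end{corollary}

\begin{proof}
Take a 3-edge-connected cubic graph on $2k$ vertices, and replace each
vertex by a copy of $P-c$. The resulting graph $B$ is
3-edge-connected. Let $G$ be an inflation of $(B,E(B))$. With each
copy of $P-c$ we associate a \emph{region} of $G$, consisting of the
vertices that come from its nine vertices and from the 15 edges
incident to them. Each vertex of $G$ lies in at most two regions.

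Given a 2-factor of $G$, give color 3 to the edges outside it, and
alternate colors 1 and 2 along its cycles. This leaves exactly one
unbalanced vertex on each odd cycle. If all vertices of some region
were balanced, the argument at the end of the proof of
Lemma~\ref{lem:infl} would color the multipole $P-c$, and hence $P$ by
parity. So each of the $2k$ regions contains an unbalanced vertex, and
there are at least $k$ odd cycles.
\end{proof}

\section{NP-completeness}\label{sec:np}

For a reduction we need a converse to the last part of
Lemma~\ref{lem:infl}. It relies on the following explicit assignments
of colors to $S$.

\begin{lemma}\label{lem:extend}
There are two edges of $S$ at $u$ and two at $w$, called
\emph{special}, with the following property. For any distinct colors
$\gamma$ and $\delta$, colors can be assigned to the edges of $S$ so
that all vertices other than $u$ and $v$ are balanced, the special
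edges at $u$ have color $\delta$, the special edges at $w$ have the
two colors different from $\gamma$, and all other edges at $u$, $v$,
and $w$ have color $\gamma$.
\end{lemma}

\begin{proof}
The multipole $T$ has the hamiltonian path
$n_2h_2h_1n_1h_4h_5h_6n_3h_3$. Using the automorphisms from the proof
of Lemma~\ref{lem:link}, we obtain a hamiltonian path from $n_2$ to
each of $h_1,h_3,h_4,h_6$. The multipole $I$ has the hamiltonian path
\[
h_2'\,n_2'\,h_5'\,h_4\,n_1\,h_1\,h_2\,n_2\,h_5\,h_6\,n_3\,h_3\,
n_1'\,c'\,n_3',
\]
which goes from its first short connector to its second.

Combining these paths, we find a cycle of length 25 through $u$ and
all vertices of $T_1$ and $I_1$, and a cycle of length 34 through $w$
and all vertices of $T_2$, $I_2$, and $T_3$. The special edges are the
edges of these cycles at $u$ and $w$. Together with $H$, the two
cycles cover each vertex of $S^\circ$ exactly once.

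Alternate the two colors different from $\gamma$ along these three
cycles, starting and ending with $\delta$ at $u$ on the odd one. Give
color $\gamma$ to all remaining edges. The vertices of $S^\circ$ are
balanced, and so is $w$, where each color appears an odd number of
times.
\end{proof}

\begin{theorem}\label{th:np}
Deciding whether an almost cyclically 7-edge-connected cubic graph is
3-edge-colorable is NP-complete.
\end{theorem}

\begin{proof}
The problem is in NP, and membership in the class can be tested by
examining all sets of at most six edges.

Holyer~\cite{Hol} proved that 3-edge-colorability of cubic graphs is
NP-complete. This remains true for 3-edge-connected cubic graphs, by a
standard use of parity. Indeed, a cubic graph with a bridge is not
colorable. A bridgeless one can be split along 2-edge-cuts into
3-edge-connected cubic graphs, and it is colorable if and only if all
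of them are. Two such graphs can be merged by deleting a vertex from
each and joining the dangling edges. The result is 3-edge-connected,
and it is colorable if and only if both graphs are.

So let $B$ be a 3-edge-connected cubic graph. Orient its edges
arbitrarily, and at each vertex $x$ order the incident edges as
$e_1^x,e_2^x,e_3^x$. For $i=1,2,3$, let $i^+=2,3,1$, respectively. We
prescribe a \emph{pattern} of colors on the edges around each hub of
$Q(B,E(B))$.
\begin{itemize}
\item At a copy of $w$, the special edges get colors 1 and 2, and the
  other edges get color 3.
\item At a vertex $x$ of $B$, the edges of the copy of $S$ replacing
  $e_i^x$ get color $i$, except for the special ones, if any, which
  get color $i^+$.
\end{itemize}
Each pattern has sum $0$, and only finitely many patterns can occur.
Using Lemma~\ref{lem:thick}, we fix for each of them, independently of
$B$, a thick multipole having a coloring with this pattern on its
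dangling edges. Let $G$ be the inflation of $(B,E(B))$ obtained with
these multipoles. It can be constructed in polynomial time. By
Lemma~\ref{lem:infl}, it is almost cyclically 7-edge-connected, and if
it is colorable then so is $B$.

Conversely, let $\varphi$ be a coloring of $B$. For each edge
$e=e_i^x$ with tail $x$, assign colors to the corresponding copy of
$S$ by Lemma~\ref{lem:extend}, with $\gamma=\varphi(e)$ and
$\delta=\varphi(e^x_{i^+})$. Around each hub we then see the
prescribed pattern, up to a permutation of the three colors. The
assignment therefore extends to each thick multipole, and $G$ is
colorable.
\end{proof}

\section{Open problems}

The conjecture of Jaeger and Swart states that every almost cyclically
7-edge-connected snark contains a hexagon. Theorem~\ref{th:main}
provides such snarks with 90 hexagons, a number that we have not tried
to optimize. We leave three questions.
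\begin{enumerate}
\item What is the least number of hexagons in an almost cyclically
  7-edge-connected snark?
\item Are there infinitely many snarks in which every cyclic edge-cut
  of size at most seven is trivial?
\item Is there a cyclically 6-edge-connected snark of girth at least
  seven?
\end{enumerate}
The last question asks for a common strengthening of the two
constructions of Kochol~\cite{Ko1,Ko2}. A counterexample to the
conjecture would answer it positively.

\end{document}
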